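\documentclass{ws-p8-50x6-00}
\begin{document}
\title{Bound on Shielded Casimir Backgrounds for Test Masses of Any Shape
and Application to Gravitational-Strength Forces Below 1 Micron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}

\maketitle
\abstracts{We derive an upper bound on the change in the Casimir force on a
probe when the matter behind a flat metal shield is rearranged. The bound
holds for test masses of any shape, uses no proximity approximation, and is
attained to within a factor of about 2. For gold at 300 K, it lowers the scale
at which a gravitational-strength Yukawa force exceeds this background from
the 3 $\mu$m of Long, Churnside and Price to below 0.38 $\mu$m. Thicker shields
extend this to all ranges above 12 nm. If the Drude model holds at zero
frequency, one further term, due to the diamagnetism of the test masses,
escapes the shield. It raises the scale to 0.80 $\mu$m and sets a
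shape-independent floor near 0.7 $\mu$m. The results are theoretical and give
no new exclusion limit.}

\section{Introduction}
Torsion balances now exclude Yukawa forces of gravitational strength
($\alpha=1$) for ranges $\lambda$ above about 40 $\mu$m.\cite{torsion} Between
a few tens of nanometers and a few microns, the best
limits\cite{chen,review} come from ``iso-electronic''
measurements,\cite{iso} in which a density pattern is hidden under a gold
film. These rely on the film to make the Casimir force independent of the
pattern.

Long, Churnside and Price\cite{lcp} studied how far such shielding can be
taken. They placed a thick gold probe at a distance $D$ from a gold sample whose
thickness steps from $D$ to $2D$. For infinite planes at zero temperature, they
found that the step in a Yukawa force with $\alpha=1$ and $\lambda=D$ overtakes
the step in the Casimir force at $D\approx3$ $\mu$m.

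Later estimates also start from planar layers. Chen {\it et al.}\cite{chen}
quote an attenuation above $10^{6}$ for 150 nm of gold, based on a multilayer
calculation.\cite{matloob} Bennett and O'Dell\cite{bennett} treat an atom above a
shielded slab. Bimonte\cite{bimonte} observed that at finite temperature a gold
film screens all Matsubara terms except, in the Drude model, the static magnetic
one. This idea was tested with buried nickel, and the data were analyzed
starting from the proximity force approximation.\cite{bld} Shape-independent
bounds are known for a point dipole near a structured body, to lowest order in its
polarizability,\cite{dipole} and passivity is known to bound the force between
plane mirrors.\cite{passive}

Real probes are finite, and real samples have edges, adhesion layers and voids.
To reach $\alpha=1$ below 1 $\mu$m, the Casimir force must be independent of all
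of these to eleven or more digits. We prove a bound which guarantees this, for
an extended probe and an arbitrary sample, to all orders in multiple scattering.
To our knowledge no such bound has been given before. We then find the shortest
range for which shielding can succeed, and the limit set by diamagnetism.

\section{Bound on the Shielded Background}
\subsection{Overview}
\noindent The shield is a uniform, isotropic, laterally infinite film occupying
$-t<z<0$. The sample is any arrangement of matter in $z\le-t$, and need not touch
the shield. The probe is a finite body inside a convex region $\Omega$ lying in
$z\ge d$. The bodies are at rest and in equilibrium at temperature $T$.

All media are linear, local, reciprocal and passive. At imaginary frequency
$i\xi$, their permittivity and permeability are then real, symmetric and positive,
with $\epsilon\ge1$. For the shield we assume $\epsilon_{s}\mu_{s}\ge1$. For the
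probe we assume $\mu\le1$, a restriction which is removed below at the cost of
a factor of 2.

The shield enters the bound through two lengths:
\begin{equation}
\delta=\frac{c}{\xi\sqrt{\epsilon_{s}\mu_{s}}},\qquad
\ell=\frac{2\mu_{s}\delta}{\sinh(2t/\delta)}.
\label{eq:ell}
\end{equation}
The probe enters through an effective area $A(\kappa)$, which may be any function
satisfying:
\begin{equation}
A(\kappa)\ge\int_{S_{s}}e^{-2\kappa(z-d+s)}\,dS\qquad(0<s<d),
\label{eq:area}
\end{equation}
where $S_{s}$ is the surface at distance $s$ outside $\Omega$. For a sphere of
radius $R$ we have $dS=2\pi(R+s)dz$. For an upright semi-infinite cylinder of
radius $a$ we add the contributions of the face, rim and side. We may therefore take:
\begin{equation}
A_{\rm sph}=\frac{\pi(R+d)}{\kappa},\qquad
A_{\rm cyl}=\pi a^{2}+\pi(a+d)\left(\pi d+\frac{1}{\kappa}\right).
\label{eq:areas}
\end{equation}

Our main result is that for any two samples, the Casimir force vectors on the
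probe differ by at most:
\begin{equation}
|\Delta{\bf F}_{C}|\le k_{B}T\,{\sum_{n\ge0}}'\,
\ell\left[2\sqrt{m_{1}m_{3}}+\frac{m_{1}}{d}\right],
\label{eq:main}
\end{equation}
where
\begin{equation}
m_{j}=\frac{2}{\pi}\int_{\xi/c}^{\infty}
\frac{\kappa^{j+1}A(\kappa)}{e^{2\kappa d}-1}\,d\kappa .
\label{eq:mj}
\end{equation}
The summand is evaluated at $\xi_{n}=2\pi nk_{B}T/\hbar$, and the prime halves
the $n=0$ term.

We prove the inequality separately at each $\xi>0$. In the plasma model $\delta$
remains finite as $\xi\to0$, and the $n=0$ term is bounded by taking this limit.
In the Drude model $\delta$ diverges, and we calculate the $n=0$ term directly
in Sec.~\ref{sec:mag}.

\subsection{Surface Admittances}
Let $q=\xi/c$. Among fields with given tangential boundary values, the solution of
Maxwell's equations minimizes the positive functional:
\begin{equation}
Q[{\bf E}]=\int\left[(\nabla\times{\bf E})^{*}\cdot\mu^{-1}(\nabla\times{\bf E})
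+q^{2}\,{\bf E}^{*}\cdot\epsilon{\bf E}\right]d^{3}x .
\label{eq:Q}
\end{equation}
We write $Q_{0}$ for this functional on the empty half-space $z>0$. For a
horizontal wave vector ${\bf k}$, put $\kappa=\sqrt{k^{2}+q^{2}}$ and
$u=e^{i{\bf k}\cdot{\bf x}-\kappa z}$. The decaying vacuum modes are:
\begin{equation}
{\bf E}_{\rm TE}=(\hat{\bf z}\times\hat{\bf k})\,u,\qquad
{\bf E}_{\rm TM}=\left(\hat{\bf k}+\frac{ik}{\kappa}\hat{\bf z}\right)u .
\label{eq:modes}
\end{equation}
Their values of $Q_{0}$ per unit area are $y_{0}=\kappa$ and $y_{0}=q^{2}/\kappa$,
respectively. We expand the tangential field on $z=0$ in these modes divided by
$\sqrt{y_{0}}$, with amplitudes $b$, so that the minimum of $Q_{0}$ is $\|b\|^{2}$.
Functions of ${\bf k}$ act on $b$ by multiplication.

We define positive operators $\Lambda$ and $\Sigma$ by letting
$\langle b,\Lambda b\rangle$ be the minimum of $Q$ over $z>0$ with the probe present,
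and $\langle b,\Sigma b\rangle$ the minimum over $z<0$. These are the surface
admittances, which map the tangential electric field to the tangential magnetic
field. Those two fields are the sum and the difference of incident and reflected
amplitudes, so the reflection operators of the two sides are:
\begin{equation}
{\cal R}_{p}=(1-\Lambda)(1+\Lambda)^{-1},\qquad
{\cal R}_{s}=(1+\Sigma)^{-1}(1-\Sigma).
\label{eq:cayley}
\end{equation}

We start from the scattering formula,\cite{scattering} according to which the
interaction free energy of two bodies on opposite sides of a vacuum gap is
$k_{B}T\sum_{n}'\ln\det(1-{\cal R}_{s}{\cal R}_{p})$. From Eq.~\ref{eq:cayley},
\[
1-{\cal R}_{s}{\cal R}_{p}=2(1+\Sigma)^{-1}(\Lambda+\Sigma)(1+\Lambda)^{-1}.
\]
Let a dot denote the derivative as the probe is displaced along a unit vector
${\bf e}$. The derivative of the logarithm of the determinant is
${\rm Tr}[(\Lambda+\Sigma)^{-1}\dot\Lambda]-{\rm Tr}[(1+\Lambda)^{-1}\dot\Lambda]$,
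and the second term does not involve the sample. For samples 1 and 2 we obtain:
\begin{equation}
{\bf e}\cdot\Delta{\bf F}_{C}=-k_{B}T\,{\sum_{n}}'\,
{\rm Tr}\left[(Z_{1}-Z_{2})\dot\Lambda\right],\qquad
Z_{i}=(\Lambda+\Sigma_{i})^{-1}.
\label{eq:force}
\end{equation}
We bound the two factors in the trace in turn.

\subsection{Effect of the Shield}
We use Dirichlet--Neumann bracketing.\cite{methods} Dropping the contribution of
$z<-t$ to $Q$ can only lower the minimum. Requiring the field to vanish there can
only raise it. Both comparison problems involve the uniform film alone, and their
solutions are the admittances of an open and a shorted transmission line. Hence
for every sample:
\begin{equation}
Y\equiv y\tanh Kt\;\le\;\Sigma\;\le\;y\coth Kt,
\label{eq:bracket}
\end{equation}
where $K=\sqrt{k^{2}+\delta^{-2}}$, $y_{\rm TE}=K/(\mu_{s}\kappa)$ and
$y_{\rm TM}=\epsilon_{s}\kappa/K$. These are operator inequalities, and they hold
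however the sample mixes wave vectors and polarizations.

Since $K\ge1/\delta$ and $\Lambda>0$, Eq.~\ref{eq:bracket} gives
\[
\Lambda+Y\le\Lambda+\Sigma_{i}\le\coth^{2}(t/\delta)\,(\Lambda+Y).
\]
Inversion reverses the order of positive operators. Both $Z_{i}$ thus lie between
$\tanh^{2}(t/\delta)(\Lambda+Y)^{-1}$ and $(\Lambda+Y)^{-1}$, and
\[
\pm(Z_{1}-Z_{2})\le\frac{(\Lambda+Y)^{-1}}{\cosh^{2}(t/\delta)}
\le\frac{Y^{-1}}{\cosh^{2}(t/\delta)}.
\]
The condition $\epsilon_{s}\mu_{s}\ge1$ implies $K^{2}\le\epsilon_{s}\mu_{s}\kappa^{2}$,
so that $1/y\le\mu_{s}\kappa/K\le\mu_{s}\kappa\delta$ for both polarizations. It
follows that $Y^{-1}\le\mu_{s}\kappa\delta\coth(t/\delta)$ and
$\pm(Z_{1}-Z_{2})\le\ell\kappa$. In terms of the operator norm:
\begin{equation}
\|\kappa^{-1/2}(Z_{1}-Z_{2})\kappa^{-1/2}\|\le\ell .
\label{eq:shield}
\end{equation}

\subsection{Effect of the Probe}
Put $L=\Lambda-1$ and $\nu=(e^{2\kappa d}-1)^{-1}$. Because $\epsilon\ge1$ and
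$\mu\le1$ in the probe, $Q\ge Q_{0}$ and $L\ge0$. Requiring the field to vanish for
$z>d$ gives $\Lambda\le\coth\kappa d$, or $L\le2\nu$. Since $2\kappa\nu\le1/d$:
\begin{equation}
\|\kappa^{1/2}L\kappa^{1/2}\|\le1/d .
\label{eq:norm}
\end{equation}

We also need a bound on traces, which must reflect the finite size of the probe.
For this we construct a trial field that vanishes on $\Omega$. With $s$ the distance
from $\Omega$, let
\[
\phi=\frac{e^{-2\kappa s}-e^{-2\kappa d}}{1-e^{-2\kappa d}}\quad(s<d),
\qquad\phi=0\quad(s\ge d).
\]
Thus $\phi=1$ on $\Omega$ and $\phi=0$ on $z=0$. We set $w=\phi u$ and define:
\begin{equation}
\tilde{\bf E}_{\rm TE}=(\hat{\bf z}\times\hat{\bf k})\,w,\qquad
\tilde{\bf E}_{\rm TM}=\kappa^{-2}\left(q^{2}\hat{\bf k}\,w-ik\nabla w\right).
\label{eq:trial}
\end{equation}
These fields agree with Eq.~\ref{eq:modes} on $\Omega$ and have no tangential
component on $z=0$.

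Let ${\bf E}_{0}$ and $\tilde{\bf E}$ be the superpositions of Eqs.~\ref{eq:modes}
and~\ref{eq:trial} with the same amplitudes $b$. The field ${\bf E}_{0}-\tilde{\bf E}$
has boundary value $b$ and vanishes on the probe. Since ${\bf E}_{0}$ minimizes
$Q_{0}$, there is no cross term, and
\[
\langle b,\Lambda b\rangle\le Q_{0}[{\bf E}_{0}-\tilde{\bf E}]
=\|b\|^{2}+Q_{0}[\tilde{\bf E}].
\]
Writing $Q_{0}[\tilde{\bf E}]=\langle b,Nb\rangle$, we have $L\le N$.

Only the diagonal elements of $N$ are required. For a TE mode, the integrand of
$Q_{0}[\tilde{\bf E}]$ is at most $|\nabla w|^{2}+q^{2}|w|^{2}$. For a TM mode,
$\nabla\times\tilde{\bf E}=(q^{2}/\kappa^{2})\nabla w\times\hat{\bf k}$, and
expanding the squares gives the integrand
\[
\frac{q^{2}}{\kappa^{2}}\left[|\nabla w|^{2}+q^{2}|w|^{2}
-\frac{q^{2}}{\kappa^{2}}\,|\hat{\bf k}\cdot\nabla w-ikw|^{2}\right].
\]
For either polarization, therefore,
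\[
\frac{Q_{0}[\tilde{\bf E}]}{y_{0}}
\le\frac{1}{\kappa}\int\left(|\nabla w|^{2}+q^{2}|w|^{2}\right)d^{3}x
=\frac{1}{\kappa}\int|\nabla\phi|^{2}e^{-2\kappa z}\,d^{3}x .
\]
The last step is the usual localization identity,\cite{methods} obtained by
integrating by parts and using $\nabla^{2}u=q^{2}u$. Integrating over the surfaces
$S_{s}$ with Eq.~\ref{eq:area}, we find
\[
\frac{Q_{0}[\tilde{\bf E}]}{y_{0}}
\le\frac{4\kappa A(\kappa)}{(1-e^{-2\kappa d})^{2}}
\int_{0}^{d}e^{-4\kappa s}e^{-2\kappa(d-s)}\,ds=2\nu A(\kappa).
\]
We multiply by $\kappa^{j}$, sum over the two polarizations, and integrate with
the measure $d^{2}k/(2\pi)^{2}=\kappa\,d\kappa/2\pi$. The result is:
\begin{equation}
{\rm Tr}\,(\kappa^{j/2}L\kappa^{j/2})\le{\rm Tr}\,(\kappa^{j/2}N\kappa^{j/2})\le m_{j}.
\label{eq:trace}
\end{equation}
These traces remain finite with an added weight $e^{\eta\kappa}$ for $\eta<2d$.
Since $0\le-{\cal R}_{p}\le L/2$, the operator ${\cal R}_{p}$ is of trace class and is
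differentiable in the trace norm under displacements. This justifies
Eq.~\ref{eq:force}.

\subsection{Variation of the Force}
A displacement $\eta{\bf e}$ replaces ${\cal R}_{p}$ by
$e^{-\eta g}{\cal R}_{p}e^{-\eta g^{\dagger}}$, where
$g=\kappa e_{z}+i{\bf k}\cdot{\bf e}$ satisfies $|g|\le\kappa$. Differentiating
$\Lambda=2(1+{\cal R}_{p})^{-1}-1$ and using ${\cal R}_{p}(1+\Lambda)=-L$ gives:
\begin{equation}
\dot\Lambda=-\frac{1}{2}\left[(2+L)\,g\,L+L\,g^{\dagger}(2+L)\right].
\end{equation}
The two terms are adjoints of each other. We denote the trace and
Hilbert--Schmidt norms by subscripts 1 and 2. H\"older's inequality, with
Eqs.~\ref{eq:norm} and~\ref{eq:trace}, yields:
\begin{eqnarray}
\|\kappa^{1/2}\dot\Lambda\kappa^{1/2}\|_{1}
&\le&2\,\|\kappa^{1/2}gL^{1/2}\|_{2}\,\|L^{1/2}\kappa^{1/2}\|_{2}\nonumber\\
&&+\,\|\kappa^{1/2}L\kappa^{1/2}\|\,\|g/\kappa\|\,\|\kappa^{1/2}L\kappa^{1/2}\|_{1}
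\nonumber\\
&\le&2\sqrt{m_{1}m_{3}}+m_{1}/d .
\label{eq:holder}
\end{eqnarray}
Each trace in Eq.~\ref{eq:force} is bounded by the product of Eqs.~\ref{eq:shield}
and~\ref{eq:holder}. As ${\bf e}$ is arbitrary, Eq.~\ref{eq:main} is proved.

The assumption $\mu\le1$ was used only to obtain $L\ge0$. Without it, we apply the
bounds $L\le N$ and $L\le2\nu$ also to the dual probe, in which $\epsilon$ and $\mu$
are exchanged. Its admittance is $\Lambda^{-1}$ with the polarizations interchanged.
Since $-L\le\Lambda^{-1}-1$, we get $\pm L\le2\nu$ and $\pm L\le M\equiv N+N'$, where
$N'$ also obeys Eq.~\ref{eq:trace}. Then $L=M^{1/2}UM^{1/2}$ with $\|U\|\le1$, and
Eq.~\ref{eq:holder} follows as before with each $m_{j}$ doubled.

\subsection{Closed Forms and Sharpness}
From here on, $\ell$ denotes the largest value of Eq.~\ref{eq:ell} among the terms
being summed. Each $m_{j}$ decreases with $\xi$, so its sum is bounded by an integral:
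\[
k_{B}T\sum_{n\ge1}m_{j}\le\frac{\hbar}{2\pi}\int_{0}^{\infty}m_{j}\,d\xi
=\frac{\hbar c}{\pi^{2}}\int_{0}^{\infty}\kappa^{j+2}\nu A(\kappa)\,d\kappa .
\]
We apply the Cauchy--Schwarz inequality to the sum of $\sqrt{m_{1}m_{3}}$, and use
$\int_{0}^{\infty}\kappa^{p}\nu\,d\kappa=p!\,\zeta(p+1)/(2d)^{p+1}$. For any probe
contained in a sphere, this gives:
\begin{equation}
|\Delta{\bf F}_{C}|\le\frac{\ell\,(R+d)}{d^{3}}
\left(0.404\,\frac{\hbar c}{d}+1.23\,k_{B}T\right).
\label{eq:sphere}
\end{equation}
For any probe contained in a wide cylinder of cross section $A=\pi a^{2}$, it gives:
\begin{equation}
|\Delta{\bf F}_{C}|\le\frac{\ell A}{d^{4}}
\left(0.220\,\frac{\hbar c}{d}+0.404\,k_{B}T\right),
\label{eq:flat}
\end{equation}
where we omit the edge terms of relative order $d/a$ supplied by Eq.~\ref{eq:areas}.
In both expressions, the first term bounds the sum over $n\ge1$ and the second bounds
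the $n=0$ term of the plasma model.

To see how much has been lost, consider a flat, perfectly conducting probe at $T=0$
and a plasma-model shield. We compare a perfectly conducting sample, for which
$\Sigma=y\coth Kt$, with no sample at all, for which:
\begin{equation}
\Sigma=y\,\frac{1+y\tanh Kt}{y+\tanh Kt}.
\label{eq:slab}
\end{equation}
All operators are now diagonal, and $\dot\Lambda=-\kappa/\sinh^{2}\kappa d$. As
$\delta/d\to0$ at fixed $t/\delta$, $|Z_{1}-Z_{2}|$ approaches $\ell\kappa$ for TE
modes and $\ell q^{2}/\kappa$ for TM modes. Integrating Eq.~\ref{eq:force} over
$0<q<\kappa$ leaves
\[
|\Delta F_{C}|\simeq\frac{\hbar c\,\ell A}{3\pi^{2}}\int_{0}^{\infty}
\frac{\kappa^{4}\,d\kappa}{\sinh^{2}\kappa d}
=\frac{\pi^{2}}{90}\,\frac{\hbar c\,\ell A}{d^{5}} .
\]
This has the same dependence on $t$, $\delta$, $d$ and $A$ as Eq.~\ref{eq:flat}, with
coefficient 0.110 in place of 0.220. The overall constant in Eq.~\ref{eq:main} can
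therefore be reduced by at most a factor of 2.01.

\section{Shielded Casimir Background in the Sub-Micron Regime}
\subsection{Scale for Gravitational Strength}\label{sec:scale}
We adopt the model of gold used by Long {\it et al.},\cite{lcp} in which $\mu=1$ and
$\epsilon=1+\omega_{P}^{2}/[\xi(\xi+\gamma)]$, with $\omega_{P}=1.4\times10^{16}$
rad/s and $\gamma=5.3\times10^{13}$ rad/s. At $T=0$, arbitrarily low frequencies
contribute. For these $\delta$ exceeds $t$, and the shield is transparent to the
fields of fluctuating eddy currents.\cite{eddy}

At 300 K, the lowest nonzero frequency is $\xi_{1}=2.47\times10^{14}$ rad/s. All terms
with $n\ge1$ then have $\delta\le\delta_{1}=23.6$ nm, and for $t\ge150$ nm:
\begin{equation}
\ell\le(94.4\ {\rm nm})\,\exp(-t/11.8\ {\rm nm}).
\label{eq:gold}
\end{equation}
For a probe with $\mu=1$, the $n=0$ term does not depend on the sample
(Sec.~\ref{sec:mag}), so only the first terms of Eqs.~\ref{eq:sphere}
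and~\ref{eq:flat} remain. Interband absorption in the shield would only reduce $\ell$.

In the plasma model ($\gamma=0$), $\delta\le21.42$ nm for all $n\ge0$. For $t\ge150$ nm,
this reduces $\ell$ by a factor of at least 4. For $d\le3$ $\mu$m, the $n=0$ term
increases either bound by a factor of less than 2.3. The numerical bounds below thus
hold in both models, and in the plasma model they also cover diamagnetic probes.

Let a thick, flat gold probe pass from a region of gold thickness $t$ to one of
thickness $t+h$. The Yukawa force changes by:
\begin{equation}
\Delta F_{Y}=2\pi\alpha G\rho^{2}A\lambda^{2}\,
e^{-(d+t)/\lambda}\left(1-e^{-h/\lambda}\right),
\label{eq:FY}
\end{equation}
where $\rho=1.93\times10^{4}$ kg/m$^{3}$. The geometry of Long {\it et al.} is
$d=t=h=\lambda=D$. For $\alpha=1$, Eqs.~\ref{eq:flat}, \ref{eq:gold} and~\ref{eq:FY}
give:
\begin{equation}
\frac{\Delta F_{Y}}{|\Delta F_{C}|}\ge2.0\times10^{-11}
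\left(\frac{D}{1\ \mu{\rm m}}\right)^{7}\exp\left(\frac{D}{11.8\ {\rm nm}}\right).
\label{eq:ratio}
\end{equation}
This exceeds 2 at $D=0.38$ $\mu$m and $10^{5}$ at $D=0.5$ $\mu$m. The scale for
gravitational strength is about one eighth of the zero-temperature value. The bound
on the background is unchanged if the step is replaced by any other structure.

Shorter ranges can be reached by making the shield thicker than $\lambda$. For
$\lambda=d=0.1$ $\mu$m, $h=1$ $\mu$m and $t=0.53$ $\mu$m, the Yukawa step is
$2.9\times10^{-18}$ Pa, while the background is below $2.1\times10^{-18}$ Pa. More
generally, at fixed $d$ and $h$ the ratio grows at least as fast as
$\exp[t(2/\delta_{1}-1/\lambda)]$. It can be made arbitrarily large whenever:
\begin{equation}
\lambda>\lambda_{c}=\delta_{1}/2=11.8\ {\rm nm}.
\end{equation}

For the Drude gold step this threshold is exact. Since $y>1$, Eq.~\ref{eq:slab}
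increases with $t$, so all modes contribute to Eq.~\ref{eq:force} with the same sign.
The modes with $n=1$ and $k<k_{0}$ alone contribute at least a constant times
$\exp[-2t(k_{0}^{2}+\delta_{1}^{-2})^{1/2}]$. Choosing $k_{0}$ small, we see that for
$\lambda<\lambda_{c}$ the ratio tends to zero as the shield is thickened. In the
plasma model the same argument, applied to the TE modes at $n=0$, gives
$\lambda_{c}=c/2\omega_{P}=10.7$ nm.

\subsection{Diamagnetic Background}\label{sec:mag}
In the Drude model, the $n=0$ term is the sum of an electrostatic and a magnetostatic
part. The shield is an equipotential, so the electrostatic force on the probe does not
depend on the sample. The magnetostatic part involves only the static susceptibility
$\chi=\mu-1$, and conduction does not screen it.\cite{bimonte} Diamagnetism is
negligible in the total Casimir force between ordinary metals,\cite{geyer} although it
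has been studied for a diamagnet facing a magnetic plate.\cite{inui} Behind a thick
shield it becomes the leading background.

The magnetostatic free energy is $\frac{1}{2}k_{B}T\ln\det(-\nabla\cdot\mu\nabla)$.
Relative to vacuum, this equals $\frac{1}{2}k_{B}T\,{\rm Tr}\ln(1+\chi\Pi)$, where
$\Pi$ projects onto gradient fields. It is independent of the position of a probe with
$\chi=0$. For $r\ne0$ the kernel of $\Pi$ is
$(\delta_{ij}-3\hat r_{i}\hat r_{j})/4\pi r^{3}$.

For weakly magnetic materials we expand the logarithm. Every term linking the probe to
the region $z<0$ crosses the gap at least twice, and each crossing is a
Hilbert--Schmidt operator. Since $\|\Pi\|=1$, these terms form a series which converges
geometrically in $\max|\chi|$. The first of them comes from
$-\frac{1}{4}k_{B}T\,{\rm Tr}(\chi\Pi\chi\Pi)$ and is:
\begin{equation}
U_{M}=-\frac{3k_{B}T}{16\pi^{2}}\int_{\rm probe}d^{3}x\int_{z'<0}d^{3}x'\;
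\frac{\chi({\bf x})\,\chi({\bf x}')}{|{\bf x}-{\bf x}'|^{6}} .
\label{eq:UM}
\end{equation}
For gold $\chi=-3.44\times10^{-5}$ in SI units, and we keep only this order.

In the geometry of Long {\it et al.}, Eq.~\ref{eq:UM} gives:
\begin{equation}
\Delta F_{M}=\frac{k_{B}T\chi^{2}A}{32\pi}
\left[\frac{1}{(2D)^{3}}-\frac{1}{(3D)^{3}}\right],\qquad
\frac{\Delta F_{Y}}{\Delta F_{M}}=\alpha\left(\frac{D}{0.80\ \mu{\rm m}}\right)^{5}
\end{equation}
at 300 K. By Eq.~\ref{eq:ratio}, the other terms are negligible near this scale. With
the diamagnetism of gold included, the Drude model therefore reaches gravitational
strength at $D=0.80$ $\mu$m.

Little can be gained by changing the shapes. Let the probe be homogeneous, with
density $\rho_{p}$ and susceptibility $\chi_{p}$. Let the signal come from replacing
one material by another in an arbitrary region of the sample, with contrasts
$\Delta\rho$ and $\Delta\chi$. For a pair of unit volumes at distance $r=x\lambda$, the
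magnetic and Yukawa forces are both central, and their changes have magnitudes
\[
\frac{9k_{B}T|\chi_{p}\Delta\chi|}{8\pi^{2}r^{7}}\qquad{\rm and}\qquad
\frac{G\rho_{p}|\alpha\,\Delta\rho|\,(1+x)e^{-x}}{r^{2}} .
\]
The ratio of the second to the first is proportional to $x^{5}(1+x)e^{-x}$. This
function is largest at $x=(5+3\sqrt5)/2$, where it is just below 135.2. For each
force, the vertical components from all pairs have the same sign. Integrating over
pairs, we find for the vertical forces:
\begin{equation}
\left|\frac{\Delta F_{Y}}{\Delta F_{M}}\right|
\le|\alpha|\left(\frac{\lambda}{\lambda_{M}}\right)^{5},\qquad
\lambda_{M}^{5}=\frac{9k_{B}T\,|\chi_{p}\Delta\chi|}
{8\pi^{2}\,(135.2)\,G\rho_{p}|\Delta\rho|}.
\label{eq:floor}
\end{equation}

For a gold probe, with gold replacing vacuum at 300 K, $\lambda_{M}=0.70$ $\mu$m. No
choice of gap, shield thickness or shape brings a gravitational-strength signal of
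this kind above the background at shorter range. The floor can be lowered by cooling,
or by matching susceptibilities, as has been proposed for backgrounds due to external
fields.\cite{matching} It does not apply to patterns with contrasts of both signs,
for which cancellations are possible.

The floor is absent in the plasma model, where Eq.~\ref{eq:main} covers every term. The
buried-nickel experiment\cite{bld} excluded the Drude prediction for the corresponding
ferromagnetic signal and agreed with the plasma model. Since the proper treatment of
zero frequency is still debated, we have given both cases.

\subsection{Existing Experiments and Other Backgrounds}
Chen {\it et al.}\cite{chen} used a sphere with $R=149.3$ $\mu$m above a film of nominal
thickness 150 nm. Treating the sphere as isolated and nonmagnetic, we find from
Eqs.~\ref{eq:sphere} and~\ref{eq:gold} that $|\Delta{\bf F}_{C}|<0.35$ fN at $d=200$ nm
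and $|\Delta{\bf F}_{C}|<0.07$ fN at $d=300$ nm. Their quoted noise corresponds to
0.1--0.2 fN in 3000 s. Our bound is about ten times their estimate for ideal gold and
silicon layers, but it includes the sector edges, the chromium layer, and any buried
defects. A 200 nm film would lower it to 0.005 fN at $d=200$ nm. The diamagnetic term
for gold and silicon is of order $10^{-22}$ N in this apparatus.

Our results concern the equilibrium Casimir force transmitted through a flat, local
shield. They do not cover surface topography, patch potentials, temperature differences
or motion, and the Newtonian force must be subtracted separately. The signal for
$\alpha=1$ at $D=0.38$ $\mu$m is only $2\times10^{-15}$ Pa, far below present
sensitivity. Eq.~\ref{eq:main} fixes a shield thickness that suffices at any given
sensitivity, without a model of the sample, and Eq.~\ref{eq:UM} gives the one term that
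may remain.

\end{document}
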